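\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\kk{{\Bbbk}}
\newcommand{\ts}{\otimes}
\newcommand{\mr}{R_{\oplus}}
\newcommand{\linspan}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{On Strassen's rank additivity for a fixed three-way tensor}
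\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how badly the additivity of the tensor rank can fail when one of the summands is prescribed.
For every three-way tensor $p'$ over an arbitrary field we give an exact formula for the least value of
$R(p'\oplus p'')-R(p'')$, where $p''$ runs through all tensors of all formats.
The formula only involves tensors whose dimensions are linear in those of $p'$,
and the least value is attained by a tensor $p''$ of polynomial size, which we construct.
In particular, over the complex numbers, the real numbers or a finite field,
it is decidable whether the rank of a given tensor is additive with that of every other tensor.
Every $a\times b\times c$ tensor whose rank and slice rank add up to more than $a+b+c$
is a summand in a counterexample to Strassen's conjecture.
For instance, the $n\times n$ matrix multiplication can be performed alongside a suitable independent computation
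with at most $2n^2$ extra multiplications, and it is additive with all tensors if and only if $n\le 2$.
A general tensor in $\CC^n\ts\CC^n\ts\CC^n$ is additive with all tensors if and only if $n\le 5$.
\end{abstract}

\section{Introduction}\label{sect_intro}

A bilinear map between finite dimensional vector spaces over a field $\kk$ can be recorded as a tensor $p\in A\ts B\ts C$.
Its \emph{rank} $R(p)$ is the least number of \emph{simple} tensors $a\ts b\ts c$ that add up to $p$,
and it counts the multiplications in the best bilinear algorithm for the map.
The guiding example is the tensor $\mu_n$ of the multiplication of two $n\times n$ matrices.

Suppose that we are already evaluating one bilinear map $p''\in A''\ts B''\ts C''$,
and that we are asked to evaluate a second one, $p'\in A'\ts B'\ts C'$, on unrelated inputs.
Together they form the direct sum
\[
  p'\oplus p''\in (A'\oplus A'')\ts(B'\oplus B'')\ts(C'\oplus C'').
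\]
Strassen \cite{strassen} conjectured that the second task always costs its full price,
that is, $R(p'\oplus p'')=R(p')+R(p'')$.
Shitov \cite{shitov} refuted this over every infinite field, see also the detailed account in \cite{bfpss}.
His two summands are manufactured together out of large generic data,
so his theorem says nothing about a tensor chosen in advance, such as $\mu_n$.

Most of the positive results do concern a tensor chosen in advance.
They state that if $p'$ is simple enough, then the additivity holds for $p'$ and \emph{every} $p''$.
This is so if one of the spaces $A'$, $B'$, $C'$ has dimension at most two \cite{jaja_takche},
or if $R(p')$ is certified by substitutions in two of the three directions \cite[Thm~4.1]{landsberg_michalek}.
Buczy\'nski, Postinghel and Rupniewski \cite{bpr} proved it for concise $p'$ with $R(p')\le\dim A'+2$,
and, over $\RR$ and $\CC$, for $R(p')\le 6$ and for $p'\in A'\ts\kk^3\ts\kk^3$.
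Further cases are treated in \cite{rupniewski} and \cite{li_hankel}.
Over $\RR$ and $\CC$, Li \cite{li_gap} has recently reached $R(p')\le 8$,
and has bounded $R(p')+R(p'')-R(p'\oplus p'')$ from above in terms of the rank and the format of $p'$.
All these results are partial answers to the following question.

\begin{problem}[One-sided additivity problem]\label{prob_main}
Given a tensor $p'$, determine its \emph{marginal rank}
\[
  \mr(p'):=\min_{p''}\big(R(p'\oplus p'')-R(p'')\big),
\]
where $p''$ runs through the three-way tensors of all formats.
In particular, decide whether $p'$ is \emph{universally additive}, that is, whether $\mr(p')=R(p')$.
\end{problem}

In this article we answer Problem~\ref{prob_main} for all tensors over all fields.
The answer is expressed by two invariants of a tensor in a product of split vector spaces.

\begin{defin}\label{def_width_mixed}
Let $A=A'\oplus A''$, $B=B'\oplus B''$, $C=C'\oplus C''$, and let $t\in A\ts B\ts C$.
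\begin{enumerate}
\item Let $A'_t\subset A'$ be the smallest subspace such that $t\in(A'_t\oplus A'')\ts B\ts C$,
  and define $B'_t$ and $C'_t$ in the same way. The \emph{width} of $t$ is
  \[
    w(t):=\dim A'_t+\dim B'_t+\dim C'_t.
  \]
\item For a triple $X=(X_A,X_B,X_C)$ of subspaces of $A$, $B$, $C$, let $|X|$ be the sum of their dimensions,
  and let $t/X$ be the image of $t$ in $(A/X_A)\ts(B/X_B)\ts(C/X_C)$.
  We call $X$ \emph{transverse} if $X_A\cap A''$, $X_B\cap B''$ and $X_C\cap C''$ are all zero.
  The \emph{mixed rank} of $t$ is
  \[
    M(t):=\min\{R(t/X)+|X| : X \text{ transverse}\}.
  \]
\end{enumerate}
\end{defin}

On $A''\ts B''\ts C''$ the mixed rank is the usual rank.
On $A'\ts B'\ts C'$ it is the \emph{slice rank} \cite{tao}, that is,
$\SR(t):=\min\{|X| : t/X=0\}$, see Lemma~\ref{lem_mixed_rank}.

\begin{thm}\label{thm_formula}
Let $\kk$ be any field, let $p'\in A'\ts B'\ts C'$, and set $m=\dim A'+\dim B'+\dim C'$. Then
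\begin{equation}\label{equ_formula}
  \mr(p')=\min_t\big(R(p'-t)+w(t)-M(t)\big),
\end{equation}
where $t$ runs through $(A'\oplus\kk^m)\ts(B'\oplus\kk^m)\ts(C'\oplus\kk^m)$.
Moreover, $R(p'\oplus p'')=R(p'')+\mr(p')$ for a tensor $p''$ whose three dimensions are $O(m^9)$.
\end{thm}

The theorem makes two assertions.
Whatever saving is achieved by a partner $p''$, however large, is already detected by a \emph{test tensor} $t$ of linear size.
Conversely, every saving suggested by a test tensor is achieved by an actual partner.
This partner is written down directly from a decomposition of $t$, with no generic choices.
The next theorem collects the consequences.

\begin{thm}\label{thm_consequences}
Let $\kk$, $p'$ and $m$ be as above.
\begin{enumerate}
\item\label{item_decidable} If $\kk$ is finite, or if $\kk=\RR$ or $\CC$ and the entries of $p'$ are algebraic numbers,
  then $\mr(p')$ is computable. In particular, it is decidable whether $p'$ is universally additive.
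\item\label{item_slice} We have $\mr(p')\le m-\SR(p')$.
  Thus every tensor with $R(p')+\SR(p')>m$ is a summand in a counterexample to the additivity of the rank.
\item\label{item_mm} The matrix multiplication tensor satisfies $2n^2-n\le\mr(\mu_n)\le 2n^2$.
  It is universally additive if and only if $n\le 2$.
\item\label{item_general} A general $p'\in\CC^n\ts\CC^n\ts\CC^n$ satisfies $\mr(p')=\min(R(p'),2n)$.
  It is universally additive if and only if $n\le 5$.
\end{enumerate}
\end{thm}

So the marginal rank of an $n\times n\times n$ tensor is never more than $3n$, although its rank is typically about $n^2/3$.
Any method of bounding $R(p')$ from below that also bounds $R(p'\oplus p'')-R(p'')$ for all $p''$ is therefore confined to linear bounds,
and to $2n^2$ in the case of $\mu_n$.

\begin{rem}
The plan of starting from a tensor that is not a direct sum,
and of removing its mixed blocks with adjoined slices of rank one, is due to Shitov \cite{shitov}.
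Our Proposition~\ref{prop_free_slices} is a version of his Claim~5 with a different, shorter construction;
see also his preprint \cite{shitov_higher} on substitutions of slices of higher rank.
Shitov estimates the rank of what remains by a count of parameters, which is only asymptotically sharp.
The main new steps here are the exact estimate of Proposition~\ref{prop_core},
which rests on the splitting theorem of Lovitz and Petrov \cite{lovitz_petrov},
and the matching lower bound of Proposition~\ref{prop_lower}.
\end{rem}

Two limitations should be noted.
Formula \eqref{equ_formula} involves tensor ranks, so it is not an efficient algorithm.
Also, our partners are large and are not matrix multiplication tensors,
so we do not decide whether the rank is additive for two independent matrix products.

\subsection{Overview}

Section~\ref{sect_basics} fixes the notation and recalls the substitution method and two theorems from matroid theory.
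In Section~\ref{sect_lower} we extract a small test tensor from a minimal decomposition of $p'\oplus p''$.
In Section~\ref{sect_upper} we go in the opposite direction and build a partner out of a test tensor,
which completes the proof of Theorem~\ref{thm_formula}.
Finally, in Section~\ref{sect_consequences} we prove Theorem~\ref{thm_consequences}
as Corollaries~\ref{cor_decidable} and~\ref{cor_slice} and Theorems~\ref{thm_mm} and~\ref{thm_general}.

\section{Ranks, quotients and matroids}\label{sect_basics}

All vector spaces are finite dimensional, and all ranks are taken over the base field $\kk$,
which is arbitrary unless stated otherwise. We write $\linspan{\cdot}$ for the linear span.

\begin{notation}\label{notation}
For $t\in A\ts B\ts C$ we denote by $A_t\subset A$, $B_t\subset B$, $C_t\subset C$
the smallest subspaces with $t\in A_t\ts B_t\ts C_t$.
A triple $\pi=(\pi_A,\pi_B,\pi_C)$ of linear maps acts on tensors by $\pi(t)=(\pi_A\ts\pi_B\ts\pi_C)(t)$.
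We call $\pi$ a \emph{retraction} onto $A_0\ts B_0\ts C_0\subset A\ts B\ts C$
if $\pi_A\colon A\to A_0$ is the identity on $A_0$, and similarly for $\pi_B$ and $\pi_C$.
\end{notation}

We always have $R(\pi(t))\le R(t)$.
Applying this to retractions shows that the rank does not depend on the ambient space.
Note also that any subspace of $A$ meeting $A_0$ trivially is annihilated by some retraction $A\to A_0$.

\subsection{Width and mixed rank}

In the setting of Definition~\ref{def_width_mixed}, the space $A'_t$ is the projection of $A_t$ to $A'$.
A subspace $X_A$ meets $A''$ trivially if and only if it projects injectively to $A'$.

\begin{lem}\label{lem_mixed_rank}
In the definition of $M(t)$ it suffices to consider triples with $X_A\subset A_t$, $X_B\subset B_t$, $X_C\subset C_t$.
Consequently:
\begin{enumerate}
\item $w(t)$ and $M(t)$ do not change when we enlarge or shrink the six spaces $A',\dotsc,C''$,
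  as long as $t$ remains in the tensor product;
\item if $t\in A''\ts B''\ts C''$, then $w(t)=0$ and $M(t)=R(t)$;
\item\label{item_M_is_SR} if $t\in A'\ts B'\ts C'$, then $M(t)=\SR(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $A_t/(X_A\cap A_t)\to A/X_A$ is injective.
Hence replacing $X_A$ by $X_A\cap A_t$ preserves $R(t/X)$ and the transversality, and it does not increase $|X|$.
This proves the first claim, and (i) and (ii) follow.
In (iii) all the triples of subspaces of $A_t$, $B_t$, $C_t$ are transverse, so $M(t)\le\SR(t)$.
Conversely, given $X$, add to $X_A$ lifts of the first factors of a minimal decomposition of $t/X$.
The new triple annihilates $t$, so $\SR(t)\le |X|+R(t/X)$.
\end{proof}

\subsection{Substitution}

We use the classical substitution method in the following form,
compare \cite[Lem.~2]{hopcroft_kerr} and \cite[Prop.~3.1]{landsberg_michalek}.

\begin{lem}\label{lem_substitution}
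Let $A=A_0\oplus\linspan{e_1,\dotsc,e_k}$ with $e_1,\dotsc,e_k$ linearly independent.
Let $p=p_0+\sum_\nu e_\nu\ts m_\nu$, where $p_0\in A_0\ts B\ts C$
and $m_1,\dotsc,m_k\in B\ts C$ are linearly independent.
Then there are $\alpha_1,\dotsc,\alpha_k\in A_0$ such that
\[
  R\Big(p_0+\sum_\nu\alpha_\nu\ts m_\nu\Big)\le R(p)-k.
\]
In particular, the direct sum of a tensor $t$ and $k$ non-zero simple tensors has rank $R(t)+k$.
\end{lem}

\begin{proof}
As the $m_\nu$ are independent, the first factors of a minimal decomposition of $p$ span $A/A_0$.
Pick $k$ of them that form a basis of $A/A_0$, and retract $A$ onto $A_0$ along their span.
This annihilates $k$ terms.
For the last claim, apply this to one simple summand $e\ts f\ts h$, then annihilate $f$, and use induction.
\end{proof}

\subsection{Two theorems on matroids}

The first one is the matroid union theorem of Edmonds and Nash-Williams \cite[Ch.~42]{schrijver}, stated for families of vectors.

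\begin{thm}\label{thm_union}
Let $S$ be a finite set, and for $j=1,\dotsc,k$ let $(v_{j,s})_{s\in S}$ be a family of vectors in a vector space $V_j$.
Consider pairwise disjoint sets $I_1,\dotsc,I_k\subset S$ such that each family $(v_{j,s})_{s\in I_j}$ is linearly independent. Then
\[
  \max\sum_j|I_j|=\min_{F\subset S}\Big(|S\setminus F|+\sum_j\dim\linspan{v_{j,s}:s\in F}\Big).
\]
\end{thm}

Suppose that $I_1,\dotsc,I_k$ attain the maximum and $F$ attains the minimum.
Then the inequalities $\sum_j|I_j\setminus F|\le|S\setminus F|$ and $|I_j\cap F|\le\dim\linspan{v_{j,s}:s\in F}$
must all be equalities. Therefore
\begin{equation}\label{equ_bases}
  (v_{j,s})_{s\in I_j\cap F}\ \text{ is a basis of }\ \linspan{v_{j,s}:s\in F}\quad\text{for every } j.
\end{equation}

A finite family of non-zero vectors is \emph{connected} if it cannot be divided into two non-empty parts whose spans meet trivially.
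Every finite family of non-zero vectors is the disjoint union of its connected components,
and its span is the direct sum of their spans.

\begin{thm}[{Splitting theorem, \cite[Thm~4]{lovitz_petrov}}]\label{thm_splitting}
Over any field, if a family $(a_s\ts b_s\ts c_s)_{s\in S}$ of at least two non-zero simple tensors is connected, then
\[
  \dim\linspan{a_s\ts b_s\ts c_s : s\in S}\ \ge\ \dim\linspan{a_s : s\in S}+\dim\linspan{b_s : s\in S}+\dim\linspan{c_s : s\in S}-2.
\]
\end{thm}

\section{From direct sums to test tensors}\label{sect_lower}

Throughout this section we fix $p'$ and $p''$, and $m$ is as in Theorem~\ref{thm_formula}.

\begin{notation}\label{notation_decomposition}
We choose a minimal decomposition
\[
  p'\oplus p''=\sum_{s\in S}\tau_s,\qquad \tau_s=a_s\ts b_s\ts c_s,
\]
and we write $a_s=a'_s+a''_s$ with $a'_s\in A'$ and $a''_s\in A''$, and similarly for $b_s$ and $c_s$.
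For $F\subset S$ we set $A_F=\linspan{a'_s:s\in F}$, and we define $B_F$ and $C_F$ analogously.
\end{notation}

We want to annihilate many terms $\tau_s$ by a retraction onto $A''\ts B''\ts C''$.
If we use all three directions, then the image of $p'$ need not vanish, and it has to be paid for.
The mixed rank keeps this account.

\begin{prop}\label{prop_lower}
There is a tensor $t\in(A'\oplus\kk^m)\ts(B'\oplus\kk^m)\ts(C'\oplus\kk^m)$ such that
\[
  R(p'\oplus p'')-R(p'')\ \ge\ R(p'-t)+w(t)-M(t).
\]
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm_union} to the three families $(a'_s)$, $(b'_s)$, $(c'_s)$.
Let $I_A$, $I_B$, $I_C$ attain the maximum and let $F$ attain the minimum.
Set $K=S\setminus F$ and $d=\dim A_F+\dim B_F+\dim C_F$, so that
\[
  |K|+d=|I_A|+|I_B|+|I_C|\le m.
\]
Define
\begin{equation}\label{equ_test_tensor}
  t:=p'-\sum_{s\in K}\tau_s=\sum_{s\in F}\tau_s-p''.
\end{equation}
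The first expression shows that $R(p'-t)\le|K|$.
It also shows that $t$ only involves subspaces of $A''$, $B''$, $C''$ of dimension at most $|K|\le m$,
so by Lemma~\ref{lem_mixed_rank} we may regard it as a tensor of the required format.
The second expression shows that $A'_t\subset A_F$, $B'_t\subset B_F$ and $C'_t\subset C_F$. Hence $w(t)\le d$.

Choose a transverse triple $X$ of subspaces of $A_t$, $B_t$, $C_t$ with $M(t)=R(t/X)+|X|$.
Then $X_A$ projects injectively into $A_F$.
By \eqref{equ_bases} there is a set $J_A\subset I_A\cap F$ with $\dim A_F-\dim X_A$ elements
such that the vectors $a'_s$ for $s\in J_A$ span a complement to the projection of $X_A$.
The space $X_A+\linspan{a_s:s\in J_A}$ projects injectively to $A'$,
so it is annihilated by a retraction $\pi_A$ onto $A''$.
Define $J_B$, $J_C$, $\pi_B$, $\pi_C$ in the same way.

The sets $J_A$, $J_B$, $J_C$ are disjoint, so $\pi$ annihilates at least $d-|X|$ of the terms $\tau_s$ with $s\in F$.
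Moreover, $R(\pi(t))\le R(t/X)$, because $\pi$ annihilates $X$.
By \eqref{equ_test_tensor} we have $p''=\pi(p'')=\sum_{s\in F}\pi(\tau_s)-\pi(t)$, and therefore
\[
  R(p'')\le|F|-(d-|X|)+R(t/X)=|F|-d+M(t).
\]
Since $R(p'\oplus p'')=|F|+|K|$, we conclude that
\[
  R(p'\oplus p'')-R(p'')\ge|K|+d-M(t)\ge R(p'-t)+w(t)-M(t). \qedhere
\]
\end{proof}

If we only use two directions, then there is nothing to pay.
The resulting bound, which is in the spirit of \cite[Thm~4.1]{landsberg_michalek}, is convenient in examples.

\begin{defin}
Let $\lambda(p')$ be the largest integer with the following property.
In every decomposition of $p'$ into simple tensors, minimal or not, there are disjoint sets of terms $I$ and $J$
with $|I|+|J|\ge\lambda(p')$, such that the first factors of the terms in $I$ are linearly independent,
and so are the second factors of the terms in $J$.
\end{defin}

\begin{lem}\label{lem_two_directions}
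We have
\[
  \mr(p')\ \ge\ \lambda(p')\ \ge\ \min_{t\in A'\ts B'\ts C'}\big(R(p'-t)+\dim A_t+\dim B_t\big).
\]
\end{lem}

\begin{proof}
With Notation~\ref{notation_decomposition} we have $p'=\sum_s a'_s\ts b'_s\ts c'_s$.
Choose $I$ and $J$ among the non-zero terms of this decomposition.
There is a retraction $\pi$ onto $A''\ts B''\ts C''$ that annihilates $a_s$ for $s\in I$, $b_s$ for $s\in J$, and the whole of $C'$.
Then $\pi(p'\oplus p'')=p''$, so $R(p'')\le|S|-|I|-|J|$. This gives the first inequality.
For the second one, apply Theorem~\ref{thm_union} to the first and the second factors of any decomposition of $p'$,
and let $t$ be the sum of the terms in a minimising set $F$.
\end{proof}

\section{From test tensors to direct sums}\label{sect_upper}

The aim of this section is the following statement.

\begin{thm}\label{thm_absorption}
Let $t\in A\ts B\ts C$ be as in Definition~\ref{def_width_mixed}.
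After enlarging $A''$, $B''$ and $C''$, there is a tensor $p''\in A''\ts B''\ts C''$ such that
\[
  R(t+p'')\le R(p'')+w(t)-M(t).
\]
\end{thm}

The construction has two steps.
First we hide $t$ in a long sum of simple tensors, in such a way that each unwanted term has only one factor in $A'$, $B'$ or $C'$.
Then we adjoin slices that remove these terms at no cost. We begin with two lemmas needed to control the rank.

\subsection{Sums of almost independent simple tensors}

For a family $\tau_s=a_s\ts b_s\ts c_s$, $s\in S$, in which zero factors are allowed, and for $G\subset S$, set
\[
  \kappa(G):=3|G|-\dim\linspan{a_s:s\in G}-\dim\linspan{b_s:s\in G}-\dim\linspan{c_s:s\in G}.
\]
This number is non-negative, and $\kappa(G_1\cup G_2)\ge\kappa(G_1)+\kappa(G_2)$ for disjoint $G_1$ and $G_2$.
If $\kappa(S)$ is small, then most of the decomposition is unique.
The argument follows the way in which uniqueness is deduced from the splitting theorem in \cite{lovitz_petrov}.

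\begin{lem}\label{lem_localisation}
There is a set $S_0\subset S$ with $|S_0|\le 2\kappa(S)$ such that, whenever $S_0\subset G\subset S$,
\[
  R\Big(\sum_{s\in S}\tau_s\Big)\ge|S\setminus G|+R\Big(\sum_{s\in G}\tau_s\Big).
\]
\end{lem}

\begin{proof}
Let $\sum_s\tau_s=\sum_j\sigma_j$ be a minimal decomposition.
Consider the family consisting of the non-zero $\tau_s$ and all the $-\sigma_j$.
It adds up to zero, hence so does each of its connected components.
In particular, each component has at least two members.

Take a component that consists of $x$ tensors $\tau_s$, $s\in H$, and $y$ tensors $-\sigma_j$.
By the minimality $y\le x$.
The span of the component has dimension at most $x+y-1$, so Theorem~\ref{thm_splitting} gives
\[
  2x-1\ge x+y-1\ge 3x-\kappa(H)-2,
\]
that is, $\kappa(H)\ge x-1$. If $x\ge 2$, then $|H|=x\le 2\kappa(H)$.
Otherwise $x=y=1$, and the component expresses an equality $\tau_s=\sigma_j$.

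Let $S_0$ consist of all the sets $H$ with $|H|\ge 2$ and of all $s$ with $\tau_s=0$.
Each of the latter has $\kappa(\{s\})\ge 1$, so $|S_0|\le 2\kappa(S)$.
The tensors $\tau_s$ with $s\notin S_0$ are distinct members of the minimal decomposition.
Removing those with $s\notin G$ from it leaves a decomposition of $\sum_{s\in G}\tau_s$, and the claim follows.
\end{proof}

The second lemma bounds the effect of a quotient on a direct sum of a tensor and of simple tensors.

\begin{lem}\label{lem_quotient}
Let $t\in A\ts B\ts C\subset\hat A\ts\hat B\ts\hat C$, and let $G$ be a finite set.
Suppose that the vectors $e_g\in\hat A$, $g\in G$, are linearly independent modulo $A$,
and likewise $f_g\in\hat B$ modulo $B$ and $h_g\in\hat C$ modulo $C$.
Let $\pi$ be a triple of linear maps on $\hat A$, $\hat B$, $\hat C$ with kernels $N=(N_A,N_B,N_C)$,
and set $X=(N_A\cap A,\,N_B\cap B,\,N_C\cap C)$. Then
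\[
  R\Big(\pi\Big(t+\sum_{g\in G}e_g\ts f_g\ts h_g\Big)\Big)\ \ge\ |G|-|N|+|X|+R(t/X).
\]
\end{lem}

\begin{proof}
The image of $A+\linspan{e_g:g\in G}$ has dimension at least $\dim A+|G|-\dim N_A$,
while $\dim\pi_A(A)=\dim A-\dim X_A$.
Hence there is $J_A\subset G$ with $|J_A|\le\dim N_A-\dim X_A$,
such that the vectors $\pi_A(e_g)$ for $g\notin J_A$ are independent modulo $\pi_A(A)$.
Choose $J_B$ and $J_C$ similarly. Let $J$ be the union and $J_0$ the intersection of the three sets. Then
\[
  |J|+|J_0|\le|J_A|+|J_B|+|J_C|\le|N|-|X|.
\]

Compose $\pi_A$ with a linear map that fixes $\pi_A(A)$ pointwise, fixes $\pi_A(e_g)$ for $g\notin J$,
and annihilates $\pi_A(e_g)$ for $g\in J\setminus J_A$. Do the same in the other two directions.
All the terms with $g\in J\setminus J_0$ disappear.
Up to $|J_0|$ simple tensors, what remains is the direct sum of $\pi(t)$ and of $|G|-|J|$ non-zero simple tensors.
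Since $R(\pi(t))=R(t/X)$, Lemma~\ref{lem_substitution} shows that its rank is at least $R(t/X)+|G|-|J|-|J_0|$.
\end{proof}

\subsection{The core of the partner}\label{sect_core}

Let $t$ be as in Theorem~\ref{thm_absorption}.
By Lemma~\ref{lem_mixed_rank} we may replace $A'$, $B'$, $C'$ by $A'_t$, $B'_t$, $C'_t$. Thus we assume
\begin{equation}\label{equ_full_width}
  \dim A'+\dim B'+\dim C'=w(t).
\end{equation}
Fix any decomposition $t=\sum_{i=1}^r\tau_i$ with $\tau_i=a_i\ts b_i\ts c_i\in A\ts B\ts C$.

\begin{notation}\label{notation_core}
Set $L=12r+1$ and $\epsilon_j=(-1)^{j+1}$ for $j=1,\dotsc,L$, so that $\sum_j\epsilon_j=1$.
Let $A^\circ$ be the vector space of dimension $r(L-1)$ with generators $a_{ij}$, for $1\le i\le r$ and $1\le j\le L$, and relations
\[
  \sum_{j=1}^L\epsilon_j a_{ij}=0\qquad(i=1,\dotsc,r).
\]
Any $L-1$ of the generators are linearly independent.
Set $A_0=A''\oplus A^\circ$ and $\hat A=A\oplus A^\circ=A'\oplus A_0$.
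Define $b_{ij}$, $c_{ij}$, $B_0$, $C_0$, $\hat B$, $\hat C$ in the same way, and let
\[
  T:=\sum_{i,j}\tau_{ij},\qquad \tau_{ij}:=\epsilon_j\,(a_i+a_{ij})\ts(b_i+b_{ij})\ts(c_i+c_{ij}).
\]
\end{notation}

Expand $T$. The terms with no new vector add up to $t$, and the terms with exactly one new vector cancel.
Each of the remaining terms has at most one factor from $A$, $B$ or $C$.
Splitting this factor into its two components, we obtain
\begin{equation}\label{equ_core}
  T=t+q+u_A+u_B+u_C,
\end{equation}
where $q\in A_0\ts B_0\ts C_0$ and
\[
  u_A\in A'\ts B_0\ts C_0,\qquad u_B\in A_0\ts B'\ts C_0,\qquad u_C\in A_0\ts B_0\ts C'.
\]
Let $U_A=u_A({A'}^*)\subset B_0\ts C_0$ be the space of slices of $u_A$,
and define $U_B\subset C_0\ts A_0$ and $U_C\subset A_0\ts B_0$ analogously.
In expressions such as $B_0\ts U_B$ the three factors are always understood to be put back in their natural order.

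\begin{prop}\label{prop_core}
Every tensor in $q+A_0\ts U_A+B_0\ts U_B+C_0\ts U_C$ has rank at least $rL-w(t)+M(t)$.
\end{prop}

\begin{proof}
Every element of $A_0\ts U_A$ is the image of $u_A$ under a linear map $A'\to A_0$ applied to the first factor,
and similarly in the other directions.
By \eqref{equ_core}, the tensors in question are therefore of the form $\pi(T-t)$,
where $\pi$ is a retraction of $\hat A\ts\hat B\ts\hat C$ onto $A_0\ts B_0\ts C_0$.

Consider the decomposition
\[
  \pi(T-t)=\sum_{i,j}\pi(\tau_{ij})-\sum_i\pi(\tau_i)
\]
with $r(L+1)$ terms.
Up to sign, its first factors are $\pi_A(a_i)+a_{ij}$ and $\pi_A(a_i)$.
Their span contains $A^\circ$, so it has dimension at least $r(L-1)$.
The same holds in the other two directions, so this family has $\kappa\le 6r$.
We apply Lemma~\ref{lem_localisation} to the union of $S_0$ and the $r$ terms $-\pi(\tau_i)$.
This gives a set $G$ of at most $12r$ pairs $(i,j)$ such that
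\begin{equation}\label{equ_localised}
  R(\pi(T-t))\ \ge\ rL-|G|+R\Big(\pi\Big(-t+\sum_{(i,j)\in G}\tau_{ij}\Big)\Big).
\end{equation}

As $|G|\le L-1$, the vectors $a_i+a_{ij}$ for $(i,j)\in G$ are independent modulo $A$, and similarly in the other directions.
So Lemma~\ref{lem_quotient} applies to the last rank in \eqref{equ_localised}.
The kernel $N_A$ of $\pi_A$ is a complement to $A_0$ in $\hat A$, and likewise for $N_B$ and $N_C$.
Hence $|N|=w(t)$ by \eqref{equ_full_width}, and the triple $X$ of that lemma is transverse.
The last rank is thus at least
\[
  |G|-w(t)+|X|+R(t/X)\ \ge\ |G|-w(t)+M(t),
\]
which together with \eqref{equ_localised} proves the claim.
\end{proof}

\subsection{Free slices}

If $U_A$, $U_B$, $U_C$ were spanned by matrices of rank one, we could adjoin these matrices to $q$ as new slices and be done.
In general we embed the three spaces into larger ones that are spanned by matrices of rank one,
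but are of no further help in lowering the rank of $q$.
That this is possible was discovered by Shitov \cite[Claim~5]{shitov}.
We do it with an aggregation identity of the kind used by Pan and Sch\"onhage in fast matrix multiplication \cite{pan,schonhage}.

\begin{prop}\label{prop_free_slices}
Let $q\in A_0\ts B_0\ts C_0$, and let $U_A\subset B_0\ts C_0$, $U_B\subset C_0\ts A_0$, $U_C\subset A_0\ts B_0$ be any subspaces.
Suppose that every tensor in $q+A_0\ts U_A+B_0\ts U_B+C_0\ts U_C$ has rank at least $\rho$.
Then there are spaces $A_1\supset A_0$, $B_1\supset B_0$, $C_1\supset C_0$ and subspaces
\[
  U_A\subset V_A\subset B_1\ts C_1,\qquad U_B\subset V_B\subset C_1\ts A_1,\qquad U_C\subset V_C\subset A_1\ts B_1,
\]
such that $V_A$, $V_B$, $V_C$ are spanned by matrices of rank one,
and every tensor in $q+A_1\ts V_A+B_1\ts V_B+C_1\ts V_C$ has rank at least $\rho$.
\end{prop}

\begin{proof}
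Fix a positive integer $n\ge\rho$ and bases of $U_A$, $U_B$, $U_C$.
For an element $u=\sum_{i=1}^k f_i\ts h_i$ of the basis of $U_A$,
add new independent vectors $x_{il}$ to $B_0$ and $y_l$ to $C_0$, where $1\le i\le k$ and $1\le l\le n$.
Then
\begin{equation}\label{equ_aggregation}
  u=\sum_{i,l}x_{il}\ts(h_i+y_l)-\sum_l\Big(\sum_i x_{il}\Big)\ts y_l+\sum_i\Big(f_i-\sum_l x_{il}\Big)\ts h_i.
\end{equation}
We call the $kn+n+k$ matrices of rank one on the right hand side the \emph{pieces} of $u$.
Do the same for the bases of $U_B$ and $U_C$, permuting the directions cyclically,
and using separate new vectors for each basis element.
Let $A_1$, $B_1$, $C_1$ be the enlarged spaces, and let $V_A$, $V_B$, $V_C$ be the spans of the respective pieces.

Take $z\in q+A_1\ts V_A+B_1\ts V_B+C_1\ts V_C$ and write $z=q+\sum_u z_u$, where $z_u$ collects the pieces of $u$.
For $u$ as above,
\[
  z_u=\sum_{i,l}\alpha_{il}\ts x_{il}\ts(h_i+y_l)-\sum_l\beta_l\ts\Big(\sum_i x_{il}\Big)\ts y_l
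      +\sum_i\gamma_i\ts\Big(f_i-\sum_l x_{il}\Big)\ts h_i
\]
with some $\alpha_{il},\beta_l,\gamma_i\in A_1$.
Project $B_1$ onto the span of the $x_{il}$ and $C_1$ onto the span of the $y_l$ belonging to $u$,
annihilating $B_0$, $C_0$ and all the other new vectors.
This annihilates $q$. It also annihilates $z_v$ for every $v\ne u$,
since each piece of $v$ has a factor in $B_1$ or in $C_1$, and this factor does not involve the new vectors of $u$.
So the image of $z$ is
\[
  \sum_{l=1}^n\Big(\sum_i(\alpha_{il}-\beta_l)\ts x_{il}\Big)\ts y_l.
\]
The $n$ matrices in the brackets involve disjoint sets of the vectors $x_{il}$.
If none of them is zero, then they are independent, so $R(z)\ge n\ge\rho$ and we are done.

Thus we may assume that for every basis element $u$, in each of the three directions,
there is an index $l(u)$ with $\alpha_{i\,l(u)}=\beta_{l(u)}$ for all $i$.
Define a retraction $\pi$ onto $A_0\ts B_0\ts C_0$ on the new vectors of each $u$ by
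\[
  x_{i\,l(u)}\mapsto f_i,\qquad x_{il}\mapsto 0\ \text{ for } l\ne l(u),\qquad y_l\mapsto 0\ \text{ for all } l.
\]
The second and the third sum in $z_u$ are mapped to zero, and the first one to $\pi_A(\beta_{l(u)})\ts u$.
Hence $\pi(z)\in q+A_0\ts U_A+B_0\ts U_B+C_0\ts U_C$, and $R(z)\ge R(\pi(z))\ge\rho$.
\end{proof}

\subsection{The formula for the marginal rank}

\begin{proof}[Proof of Theorem~\ref{thm_absorption}]
We use the notation of Section~\ref{sect_core}.
By Proposition~\ref{prop_core} we may apply Proposition~\ref{prop_free_slices} with $\rho=rL-w(t)+M(t)$.
Choose bases of $V_A$, $V_B$, $V_C$ that consist of matrices of rank one, and let $D$ be the total number of these matrices.
For each matrix $v$ in the basis of $V_A$ add a new vector $e_v$ to $A_1$, and similarly in the other two directions.
The resulting spaces are the enlarged $A''$, $B''$, $C''$, and the partner is
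\[
  p'':=q+\sum_v e_v\ts v,
\]
where the sum is over all $D$ matrices.

Apply Lemma~\ref{lem_substitution} in the three directions in turn.
Each application replaces the vectors $e_v$ of one direction by vectors of $A_1$, $B_1$ or $C_1$, and leaves the other terms unchanged.
We arrive at a tensor in $q+A_1\ts V_A+B_1\ts V_B+C_1\ts V_C$ of rank at most $R(p'')-D$. Hence
\begin{equation}\label{equ_rank_of_partner}
  R(p'')\ge D+rL-w(t)+M(t).
\end{equation}

On the other hand, $u_A\in A'\ts V_A$, $u_B\in B'\ts V_B$ and $u_C\in C'\ts V_C$.
So $u_A+u_B+u_C=\sum_v e'_v\ts v$ for suitable vectors $e'_v$ in $A'$, $B'$ or $C'$. By \eqref{equ_core},
\[
  t+p''=T+\sum_v(e_v-e'_v)\ts v.
\]
This is a sum of $rL+D$ simple tensors. Comparing with \eqref{equ_rank_of_partner} proves the theorem.
\end{proof}

\begin{rem}\label{rem_size}
One does not need to know $M(t)$ in order to write down $p''$.
Indeed, $M(t)\le R(t)\le r$, so $n=r(L+1)$ is an admissible choice in Proposition~\ref{prop_free_slices}
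(if $t=0$, take $p''=0$).
The three bases of $U_A$, $U_B$, $U_C$ have at most $w(t)$ elements in total, and each of them is a matrix of rank at most $rL$.
Therefore the construction adds $O(r^2+w(t)\,r^4)$ dimensions to $A''$, $B''$ and $C''$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm_formula}]
The inequality ``$\ge$'' in \eqref{equ_formula} is Proposition~\ref{prop_lower}.
For the converse, let $t$ attain the minimum, and let $p''$ be given by Theorem~\ref{thm_absorption}.
Since $p'\oplus p''=(p'-t)+(t+p'')$, we get
\[
  R(p'\oplus p'')-R(p'')\le R(p'-t)+w(t)-M(t).
\]
This proves \eqref{equ_formula} and shows that $p''$ attains $\mr(p')$.
Finally, we may take $r=R(t)\le(2m)^2$, and $w(t)\le m$. So the dimensions of $p''$ are $O(m^9)$ by Remark~\ref{rem_size}.
\end{proof}

\section{Universally additive tensors}\label{sect_consequences}

\subsection{A finite test and the slice rank}

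\begin{cor}\label{cor_decidable}
Fix a format and an integer $k$.
The set of tensors $p'$ with $\mr(p')\le k$, and the set of universally additive tensors,
are constructible if $\kk=\CC$ and semialgebraic if $\kk=\RR$.
The marginal rank is computable for tensors with algebraic entries over these two fields, and for all tensors over a finite field.
\end{cor}

\begin{proof}
Over a finite field \eqref{equ_formula} is a finite search.
In general, all the vector spaces and all the integers in \eqref{equ_formula} are bounded in terms of $m$.
So the condition $\mr(p')\le k$ is an explicit first order formula in the entries of $p'$, and so is $R(p')\le k$.
The claims follow from effective quantifier elimination over $\CC$ and over $\RR$.
\end{proof}

Restricting \eqref{equ_formula} to the test tensors in $A'\ts B'\ts C'$
and using Lemma~\ref{lem_mixed_rank}\ref{item_M_is_SR}, we obtain the following.

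\begin{cor}\label{cor_slice}
For all $p',t\in A'\ts B'\ts C'$ we have
\[
  \mr(p')\le R(p'-t)+\dim A_t+\dim B_t+\dim C_t-\SR(t).
\]
In particular, $\mr(p')\le m-\SR(p')$.
Moreover, if some $k$ terms of a minimal decomposition of $p'$ have a sum $t$ with $k+\SR(t)>\dim A_t+\dim B_t+\dim C_t$,
then $p'$ is not universally additive.
\end{cor}

The bound $m-\SR(p')$ is exact as soon as the slices of $p'$ are complicated enough.

\begin{prop}
Suppose that for every $k$ and every $k$-dimensional quotient of $A'$, of $B'$ or of $C'$,
the corresponding image of $p'$ has rank at least $3k$. Then $\mr(p')=m-\SR(p')$.
\end{prop}

\begin{proof}
Take any $p''$ and use Notation~\ref{notation_decomposition}.
For $F\subset S$, the image of $p'$ modulo $A_F$ has rank at most $|S\setminus F|$.
So $|S\setminus F|\ge 3\dim(A'/A_F)$, and similarly for $B_F$ and $C_F$.
Averaging gives $|S\setminus F|+\dim A_F+\dim B_F+\dim C_F\ge m$.
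Therefore $F=S$ attains the minimum in the proof of Proposition~\ref{prop_lower}, and the test tensor constructed there is $t=p'$.
It has $w(t)=m$ and $M(t)=\SR(p')$, which gives the required lower bound.
\end{proof}

\subsection{Matrix multiplication}

The slice rank of $\mu_n$ is known to be maximal, see \cite{bccgnsu}. We include a short proof that works over every field.

\begin{lem}\label{lem_slice_rank_mm}
We have $\SR(\mu_n)=n^2$.
\end{lem}

\begin{proof}
Passing to annihilators, we have to show that three spaces of $n\times n$ matrices $P_1$, $P_2$, $P_3$
with $\tr(xyz)=0$ on $P_1\times P_2\times P_3$ have total dimension at most $2n^2$.
Give the entries $x_{ij}$, $y_{jk}$, $z_{ki}$ the weights $i-nj$, $nj-n^2k$, $n^2k-i$.
The weights within each matrix are distinct, and every monomial of $\tr(xyz)$ has weight zero.
Call the position of the heaviest non-zero entry of a matrix its \emph{leading position}.
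The non-zero elements of $P_\nu$ have exactly $\dim P_\nu$ different leading positions.

If $x$, $y$, $z$ have the leading positions $(i,j)$, $(j,k)$, $(k,i)$, then $\tr(xyz)=x_{ij}y_{jk}z_{ki}\ne 0$.
So each of the $n^3$ triples $(i,j,k)$ accounts for at most two leading positions of $P_1$, $P_2$, $P_3$.
Each position belongs to $n$ triples, so $n\sum_\nu\dim P_\nu\le 2n^3$.
\end{proof}

\begin{thm}\label{thm_mm}
Over any field, $2n^2-n\le\mr(\mu_n)\le 2n^2$, and $\mu_n$ is universally additive if and only if $n\le 2$.
\end{thm}

\begin{proof}
The upper bound follows from Corollary~\ref{cor_slice} and Lemma~\ref{lem_slice_rank_mm}.
For the lower bound we use Lemma~\ref{lem_two_directions} and a separation argument in the style of Alder and Strassen \cite{alder_strassen}.
Write a decomposition of $\mu_n$ as $xy=\sum_s\alpha_s(x)\beta_s(y)z_s$, and let $P$ be the space of matrices with zero last row.
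Choose a set $I$ of $n^2-n$ terms such that the $\alpha_s$, $s\in I$, restrict to a basis of $P^*$.
Suppose $\beta_s(y)=0$ for all $s\notin I$.
For any $x$ there is $x_0\in P$ with $\alpha_s(x)=\alpha_s(x_0)$ for all $s\in I$, and then $xy=x_0y\in P$.
This forces $y=0$.
Hence $n^2$ of the forms $\beta_s$, $s\notin I$, are independent, and $\lambda(\mu_n)\ge 2n^2-n$.

For $n\ge 3$, Bl\"aser \cite{blaser} proved that $R(\mu_n)\ge 2n^2+n-2$ over any field. So $\mr(\mu_n)<R(\mu_n)$.

The case $n=1$ is clear, so let $n=2$, and recall that $R(\mu_2)=7$ over any field \cite{strassen69,alder_strassen}.
Let $t$ be a tensor of the same format as $\mu_2$, and set $k=R(\mu_2-t)$.
The products $xy$ with $x$ in the annihilator of $A_t$ can be computed with $k$ multiplications.
This annihilator has a complement spanned by $\dim A_t$ matrix units, and each of them costs two more multiplications.
Thus $k+2\dim A_t\ge 7$, and symmetrically $k+2\dim B_t\ge 7$.
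So $k+\dim A_t+\dim B_t\ge 7$, and Lemma~\ref{lem_two_directions} gives $\mr(\mu_2)=7$.
\end{proof}

Over $\RR$ and $\CC$ the case $n=2$ is also covered by \cite{li_gap}.

\begin{example}
Apply the construction of Section~\ref{sect_upper} to $t=\mu_3$ with its standard decomposition, so that $r=27$ and $L=325$.
We obtain a tensor $p''$ with entries in the prime field of $\kk$ such that
\[
  R(\mu_3\oplus p'')\le 18+R(p'')<R(\mu_3)+R(p'').
\]
This is an explicit counterexample to the additivity of the rank over every field.
For $t=\mu_n$ over $\CC$ the same construction saves at least $(1-o(1))n^2$ multiplications,
because $R(\mu_n)\ge(3-o(1))n^2$ \cite{landsberg}.
\end{example}

\subsection{General tensors}

\begin{thm}\label{thm_general}
A general $p'\in\CC^n\ts\CC^n\ts\CC^n$ has $\mr(p')=\min(R(p'),2n)$. It is universally additive if and only if $n\le 5$.
\end{thm}

\begin{proof}
The tensors of slice rank less than $n$ form a closed set, because Grassmannians are complete.
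This set does not contain the diagonal tensor \cite{tao}.
So $\SR(p')=n$, and $\mr(p')\le\min(R(p'),2n)$ by Corollary~\ref{cor_slice}.

The case $n=1$ is clear.
For $n=3$ the rank is $5$, and all tensors of this format are universally additive by \cite[Thm~1.1]{bpr}.
For the other values of $n$, Lickteig \cite{lickteig} proved that $R(p')=\lceil n^3/(3n-2)\rceil$.
We use Lemma~\ref{lem_two_directions}.
Suppose that $R(p'-t)=k$, $\dim A_t=\alpha$ and $\dim B_t=\beta$, and set $\sigma=\alpha+\beta\le 2n$.
Since $p'$ is general, counting the parameters of $p'-t$, of $A_t$ and $B_t$, and of $t$ gives
\begin{align*}
  n^3&\le k(3n-2)+\alpha(n-\alpha)+\beta(n-\beta)+n\alpha\beta\\
     &\le k(3n-2)+n\sigma+\frac{(n-2)\sigma^2}{4}\ \le\ k(3n-2)+\frac{n^2\sigma}{2}.
\end{align*}
With $\theta=\sigma/(2n)\in[0,1]$ this yields
\[
  k+\sigma\ \ge\ (1-\theta)\,\frac{n^3}{3n-2}+\theta\cdot 2n\ \ge\ \min\Big(\frac{n^3}{3n-2},\,2n\Big).
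\]
The left hand side is an integer, so $\mr(p')\ge\min(R(p'),2n)$.
Finally, $n^3/(3n-2)\le 2n$ if and only if $n\le 5$.
\end{proof}

We conclude with a question.
It follows from the definition that $\mr(p_1\oplus p_2)\ge\mr(p_1)+\mr(p_2)$, which is opposite to the inequality satisfied by the rank.
We do not know whether equality always holds, that is, whether Strassen's conjecture is true for the marginal rank.

\end{document}
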